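\documentclass[leqno,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[margin=1in]{geometry}

\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\B}{{\mathbb B}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Nm}{{\mathrm{Nm}}}
\newcommand{\V}{{\mathrm V}}
\newcommand{\SC}{{\mathsf{SC}}}
\newcommand{\SCFA}{{\mathsf{SCFA}}}
\newcommand{\CH}{{\mathsf{CH}}}
\newcommand{\ZFC}{{\mathsf{ZFC}}}
\newcommand{\ATP}[2]{\mathsf{ATP}_{#1}(\omega_1,#2)}
\newcommand{\BFA}[2]{\mathsf{BFA}_{#1}(\omega_1,#2)}
\newcommand{\bN}{{\bar N}}
\newcommand{\bG}{{\bar G}}
\newcommand{\bkappa}{{\bar\kappa}}
\newcommand{\vK}{{\vec K}}
\newcommand{\sub}{\subseteq}
\newcommand{\rest}{{\restriction}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\otp}{\operatorname{otp}}
\newcommand{\Hull}{\operatorname{Hull}}
\newcommand{\bv}[1]{[\![#1]\!]}
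\newcommand{\seq}[2]{\langle #1\mid #2\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{obs}[thm]{Observation}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}

\begin{document}

\title{The strength of Aronszajn tree preservation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fuchs proved that the bounded forcing axiom for $\P$ at $(\omega_1,\lambda)$ is equivalent to the preservation of Aronszajn trees of height $\omega_1$ and width $\lambda$, provided that $\lambda^\omega=\lambda$ and $\P$ adds no countable subset to $\lambda$. I extend this theorem to forcing notions that do add countable sets. For proper forcing, tree preservation turns out to be the bounded forcing axiom for the countably distributive proper forcing notions. I then answer Fuchs's main question negatively, at all cardinals simultaneously: it is consistent with $\CH$ that subcomplete forcing preserves the Aronszajn trees of every width, while the bounded forcing axiom for Namba forcing fails at $(\omega_1,\omega_2)$. The separation at width $\omega_2$ alone has the consistency strength of a strongly unfoldable cardinal. Finally, I show that the hypothesis $\lambda^\omega=\lambda$ cannot be weakened to $\lambda\ge2^\omega$.
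\end{abstract}
\maketitle

\section{Introduction}

Extending joint work with Minden \cite{FM}, Fuchs \cite[Theorem 3.5]{F} showed that a bounded forcing axiom can be equivalent to the mere preservation of trees.\footnote{Results of \cite{F} are numbered as in its arXiv version.} Namely, if $\lambda^\omega=\lambda$ and $\P$ adds no countable subset to $\lambda$, then the bounded forcing axiom $\BFA{\P}{\lambda}$ is equivalent to $\ATP{\P}{\lambda}$, the statement that $\P$ preserves Aronszajn trees of height $\omega_1$ and width $\lambda$. At $\lambda=2^\omega$, this covers every $\P$ that adds no reals. The statement one would most like to have is therefore:
\begin{enumerate}
\item[$(*)$] If $\P$ adds no reals and $\lambda\ge2^\omega$, then $\ATP{\P}{\lambda}$ is equivalent to $\BFA{\P}{\lambda}$.
\end{enumerate}
The main problem left open in \cite{F} is the corresponding one for the class $\SC$ of subcomplete forcing notions: does $\ATP{\SC}{\lambda}$ imply $\BFA{\SC}{\lambda}$ for regular $\lambda>2^\omega$? The case $\lambda=\omega_2$ under $\CH$ is singled out there \cite[Question 5.14]{F}. I shall generalize Fuchs's theorem, answer this question, and show that $(*)$ is independent of $\ZFC$, relative to large cardinals.

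Some related separations are known. Zapletal \cite{Z1} showed that $\CH$ does not imply the bounded forcing axiom for Namba forcing. Sakai \& Switzer \cite{SS} separated the subcomplete forcing axiom from its version above $\omega_2$ by adding a $\square_{\omega_1}$-sequence. Under $\CH$, tree preservation fails in both constructions, so they do not settle the question. For Martin's Maximum, work of Larson \cite{La} and K\"onig \& Yoshinobu \cite{KY2} shows that one can destroy the part of the axiom that depends on Namba forcing while keeping much of the rest. I follow that general strategy.

Section \ref{sec:setup} collects the definitions and the facts I use. Section \ref{sec:connections} contains the positive results. Theorem \ref{thm:exact}, which is elementary, identifies $\ATP{\P}{\lambda}$ with a forcing axiom for all $\P$ and $\lambda$. Theorem \ref{thm:subalgebras} extends Fuchs's theorem to a class that also includes all proper forcing notions: if $\lambda^\omega=\lambda$, then $\ATP{\P}{\lambda}$ holds iff the bounded forcing axiom holds for each complete subalgebra that adds no countable subset to $\lambda$. I also observe that $(*)$ follows from Martin's Maximum.

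Section \ref{sec:forcing} shows that tree preservation survives certain forcing extensions. This is used in Section \ref{sec:above} to prove the main result, Theorem \ref{thm:main}: relative to a supercompact cardinal, it is consistent that
\[\CH\ +\ \forall\lambda\ \ATP{\SC}{\lambda}\ +\ \neg\BFA{\Nm}{\omega_2},\]
where $\Nm$ is Namba forcing. In this model, the two principles for subcomplete forcing agree at $2^\omega$ and differ at every larger cardinal. The proof combines a recent forcing axiom of Sakai \cite{S} with a new variant of Namba forcing. Theorem \ref{thm:optimal}, which does not use \cite{S}, obtains the separation at width $\omega_2$ from the optimal large cardinal.

Section \ref{sec:arithmetic} deals with the hypothesis $\lambda^\omega=\lambda$. Even for countably distributive $\P$, the equivalence can fail at any given uncountable $\lambda$ of countable cofinality, and it can fail at a regular $\lambda>2^\omega$. Two questions conclude the article.

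\section{The principles}\label{sec:setup}

\subsection{Trees and bounded forcing axioms}

Throughout, $\lambda$ is an uncountable cardinal, and $S^\tau_\nu$ is the set of ordinals below $\tau$ of cofinality $\nu$. An \emph{$(\omega_1,\lambda)$-tree} is a tree of height $\omega_1$ whose levels have size at most $\lambda$. A branch is \emph{cofinal} if it meets every level, and a tree without such a branch is \emph{Aronszajn}.

\begin{defn}
Let $\P$ be a forcing notion with Boolean completion $\B$.
\begin{enumerate}
\item $\ATP{\P}{\lambda}$ says that if every condition in $\P$ forces an $(\omega_1,\lambda)$-tree $T$ to have a cofinal branch, then $T$ has one. The \emph{strong} form has ``some condition'' in place of ``every condition''.
\item $\BFA{\P}{\lambda}$ says that for any $\omega_1$ many maximal antichains of $\B$ of size at most $\lambda$, some filter in $\B$ meets them all.
\end{enumerate}
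A class in the subscript means that the principle holds for each of its members.
\end{defn}

By \cite[Theorem 3.3]{F}, $\BFA{\P}{\lambda}$ is always equivalent to $\Sigma^1_1(\omega_1,\lambda)$-absoluteness for $\P$, so the latter principle needs no separate treatment. I will mostly apply the bounded forcing axiom in the following way.

\begin{obs}\label{obs:names}
Assume $\BFA{\P}{\lambda}$. For $i<\omega_1$, let $\dot x_i$ be a name for an element of a ground model set of size at most $\lambda$. Then there is a sequence $\seq{x_i}{i<\omega_1}$ such that any finitely many of the equations $\dot x_i=\check x_i$ are forced by a single condition.
\end{obs}

To see this, apply the axiom to the antichains formed by the nonzero values $\bv{\dot x_i=\check x}$. I call $\vec x$ an \emph{interpretation} of the names.

A forcing notion is \emph{$[\lambda]^\omega$-preserving} if it adds no countable subset to $\lambda$, or equivalently, no function from $\omega$ to $\lambda$. It is \emph{countably distributive} if any countably many dense open sets have dense intersection.

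\subsection{Subcomplete forcing}

A transitive model $\bN$ is \emph{full} if for some $\gamma>0$, $L_\gamma(\bN)\models\ZFC^-$ and $\bN$ is \emph{regular} in $L_\gamma(\bN)$, that is, every $f:x\to\bN$ with $x\in\bN$ and $f\in L_\gamma(\bN)$ belongs to $\bN$. Let $\delta(\P)$ be the least size of a dense subset of $\P$.

\begin{defn}[Jensen \cite{J}]\label{def:sc}
$\P$ is \emph{subcomplete} if the following holds for all large $\theta$. Let $N=\langle L_\tau[A],\in,A\rangle\models\ZFC^-$ with $H_\theta\sub N$. Let $\sigma:\bN\prec N$, where $\bN$ is countable, transitive and full and $\sigma(\bar\P)=\P$. Let $\bar b\in\bN$, and let $\bG$ be $\bar\P$-generic over $\bN$. Then some condition forces that there is a $\sigma':\bN\prec N$ such that
\begin{enumerate}
\item $\sigma'(\bar\P)=\P$ and $\sigma'(\bar b)=\sigma(\bar b)$,
\item $\sigma'[\bG]\sub\dot G$,
\item $\Hull^N(\delta(\P)\cup\ran\sigma')=\Hull^N(\delta(\P)\cup\ran\sigma)$.
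\end{enumerate}
\end{defn}

Namba forcing $\Nm$ consists of the nonempty subtrees of ${}^{<\omega}\omega_2$ in which every node has $\omega_2$ many extensions, ordered by inclusion. For regular $\tau>\omega_1$ and stationary $A\sub S^\tau_\omega$, the forcing $\P_A$ consists of the normal (increasing and continuous) functions from countable successor ordinals into $A$. It is countably distributive and adds a normal function from $\omega_1$ into $A$ that is cofinal in $\tau$. The forcing axiom for $\SC$ is denoted $\SCFA$.

\begin{fact}\label{fact:sc}
\begin{enumerate}
\item Subcomplete forcing adds no reals and is closed under two-step iteration. Countably closed forcing and Prikry forcing are subcomplete. So is $\P_A$ if $\tau>2^\omega$, and so is $\Nm$ if $\CH$ holds. A supercompact cardinal $\kappa$ can be used to force $\SCFA+\CH$ by a forcing of size $\kappa$. (Jensen \cite{J}; see also \cite[Fact 4.10]{F}.)
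\item $\ATP{\SC}{\lambda}$ is equivalent to its strong form \cite[Section 4]{F}.
\item $\CH+\ATP{\SC}{\omega_2}$ implies $2^{\omega_1}=\omega_2$ \cite[Fact 5.4 and Observation 5.5]{F}.
\end{enumerate}
\end{fact}

\section{Connections without distributivity}\label{sec:connections}

Call a family of maximal antichains \emph{$\lambda$-refinable} if each of its countable subfamilies has a common refinement which is a maximal antichain of size at most $\lambda$.

\begin{thm}\label{thm:exact}
For every $\lambda$ and every forcing notion $\P$ with completion $\B$, the following are equivalent:
\begin{enumerate}
\item $\ATP{\P}{\lambda}$,
\item for every $\lambda$-refinable family of at most $\omega_1$ maximal antichains of $\B$, some filter meets all of its members.
\end{enumerate}
In particular, $\BFA{\P}{\lambda}$ implies $\ATP{\P}{\lambda}$.
\end{thm}

\begin{proof}
Assume (1), and let $\{A_\alpha\mid\alpha<\omega_1\}$ be $\lambda$-refinable. Let $T$ be the tree of all $s\in\prod_{\alpha<\gamma}A_\alpha$, for $\gamma<\omega_1$, such that $\bigwedge_{\alpha<\gamma}s(\alpha)\ne0$. If $C$ is a maximal antichain refining all $A_\alpha$ with $\alpha<\gamma$, then each $c\in C$ lies below the infimum of exactly one node on level $\gamma$, and every node on that level arises in this way. So $T$ is an $(\omega_1,\lambda)$-tree, and every generic filter determines a cofinal branch of $T$. By (1), there is a cofinal branch in $\V$. Its values generate the required filter.

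Assume (2), and let $\dot b$ name a cofinal branch of an $(\omega_1,\lambda)$-tree $T$. The nonzero values $\bv{t\in\dot b}$, for $t$ on level $\alpha$, form a maximal antichain $A_\alpha$, and $A_\beta$ refines $A_\alpha$ for $\alpha<\beta$. A filter meeting every $A_\alpha$ selects pairwise comparable nodes, one on each level.
\end{proof}

For many forcing notions, condition (2) is an ordinary bounded forcing axiom. The name of the relevant property is borrowed from Foreman \& Magidor \cite{FoM}.

\begin{defn}
$\P$ is \emph{$\lambda$-reasonable} if for all large regular $\theta$, it forces that there are stationarily many countable $X\prec H_\theta^\V$ such that $X\cap\lambda\in([\lambda]^\omega)^\V$ and the transitive collapse of $X$ is in $\V$.
\end{defn}

Every $[\lambda]^\omega$-preserving forcing is $\lambda$-reasonable, because it adds no hereditarily countable sets. Every proper forcing is $\lambda$-reasonable for all $\lambda$, because stationarily many $X$ are themselves in $\V$. The next lemma is related in spirit to the canonical intermediate extensions of Zapletal \cite[Section 2.2]{Z2}.

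\begin{lem}\label{lem:subalgebra}
Let $\P$ be $\lambda$-reasonable, and let $\dot b$ name a cofinal branch of an $(\omega_1,\lambda)$-tree $T$. Then the complete subalgebra $\Q$ of $\B$ generated by the values $\bv{t\in\dot b}$, for $t\in T$, is $[\lambda]^\omega$-preserving.
\end{lem}

\begin{proof}
We may assume that $T\sub\lambda$. Let $Q_0$ be the set of generators. For $\gamma>0$, let $Q_\gamma$ consist of the elements $\bigvee S$ and $-\bigvee S$ with $S\sub\bigcup_{\beta<\gamma}Q_\beta$. Then $\Q=\bigcup_\gamma Q_\gamma$. Let $\rho(q)$ be the least $\gamma$ with $q\in Q_\gamma$. Let $d(q)$ be a witness to $q\in Q_{\rho(q)}$, so that $d(q)$ is either a node of $T$, or a sign together with a set $S$.

Let $\dot a$ be a $\Q$-name for a function from $\omega$ to $\lambda$. Let $G$ be $\B$-generic, and put $a=\dot a^G$ and $b=\dot b^G$. In $\V[G]$, choose a countable $X\prec\langle H_\theta^\V,\in,G\rangle$ as in the definition of $\lambda$-reasonableness, containing all the ground model objects just mentioned. Let $\pi:X\to\bar X$ be the collapse. Then $\bar X$ and $\pi\rest(X\cap\lambda)$ are in $\V$. The heights of the nodes in $X$ are bounded below $\omega_1^\V$, so $b\cap X$ is the set of predecessors in $X\cap\lambda$ of a single node. Hence $\pi[b\cap X]\in\V$.

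For $S\in X$ with $S\sub\Q$, genericity and elementarity give
\[\bigvee S\in G\iff S\cap G\ne\emptyset\iff S\cap X\cap G\ne\emptyset.\]
Thus $\bar H=\pi[G\cap\Q\cap X]$ is computed from $\pi[b\cap X]$ and $\pi(d)$ by recursion on $\pi(\rho)$. This recursion is absolute, so $\bar H\in\V$. Finally, $a(n)\in X$ for each $n$, and $a(n)$ is the unique $\alpha\in X\cap\lambda$ with $\pi(\bv{\dot a(n)=\alpha})\in\bar H$. The function $(n,\alpha)\mapsto\bv{\dot a(n)=\alpha}$ is in $X$, so $a$ can be defined in $\V$.
\end{proof}

\begin{thm}\label{thm:subalgebras}
Let $\lambda^\omega=\lambda$, and let $\P$ be $\lambda$-reasonable, with completion $\B$. The following are equivalent:
\begin{enumerate}
\item $\ATP{\P}{\lambda}$,
\item $\BFA{\Q}{\lambda}$ holds for every $[\lambda]^\omega$-preserving complete subalgebra $\Q$ of $\B$.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (1), and let $\Q$ be as in (2). Given maximal antichains $A_n$ of $\Q$ of size at most $\lambda$, consider the nonzero infima $\bigwedge_{n<\omega}a_n$ with $a_n\in A_n$. Since $\Q$ is $[\lambda]^\omega$-preserving, they form a maximal antichain, and its size is at most $\lambda^\omega=\lambda$. So every family of such antichains is $\lambda$-refinable, and Theorem \ref{thm:exact} applies.

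Assume (2), and let $\dot b$ name a cofinal branch of an $(\omega_1,\lambda)$-tree $T$. The algebra $\Q$ of Lemma \ref{lem:subalgebra} forces $T$ to have a cofinal branch, and $\BFA{\Q}{\lambda}$ holds. So $T$ has a cofinal branch.
\end{proof}

If $\P$ itself is $[\lambda]^\omega$-preserving, then (2) is equivalent to $\BFA{\P}{\lambda}$, and one recovers Fuchs's theorem.

\begin{cor}
Let $\lambda^\omega=\lambda$. Then $\ATP{\mathrm{proper}}{\lambda}$ is equivalent to $\BFA{\Gamma}{\lambda}$, where $\Gamma$ is the class of countably distributive proper forcing notions.
\end{cor}

\begin{proof}
The forward direction follows from Theorem \ref{thm:subalgebras}. Conversely, if $\P$ is proper, then Lemma \ref{lem:subalgebra} applies with every $\lambda'\ge\lambda$ in place of $\lambda$. So the algebra generated by a branch is countably distributive. It is also proper, being a complete subalgebra of a proper algebra.
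\end{proof}

\begin{obs}
Martin's Maximum implies $(*)$.
\end{obs}

\begin{proof}
Recall that $2^\omega=2^{\omega_1}$ under Martin's Maximum \cite{FMS}. Let $T$ be the disjoint union, over all stationary $S\sub\omega_1$, of the trees of normal functions from countable ordinals into $\omega_1\setminus S$. This is an Aronszajn $(\omega_1,2^\omega)$-tree. Suppose that $\P$ adds no reals and that $\ATP{\P}{\lambda}$ holds, where $\lambda\ge2^\omega$. Then some $p$ forces that $T$ stays Aronszajn. Since no reals are added, $\P$ preserves stationary subsets of $\omega_1$ below $p$. Martin's Maximum now yields $\BFA{\P}{\lambda}$.
\end{proof}

\section{Forcing over models of tree preservation}\label{sec:forcing}

K\"onig \& Yoshinobu \cite{KY1} proved that $\omega_2$-closed forcing preserves the proper forcing axiom. The following theorem uses the same idea of replacing a filter by a chain. The point for the applications is that countable chains need not have lower bounds.

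\begin{thm}\label{thm:preservation}
Let $\R$ be subcomplete and countably distributive, and suppose that every decreasing sequence of length $\omega_1$ in $\R$ has a lower bound. Let $|\R|\le\lambda=\lambda^\omega$, and assume $\ATP{\SC}{\lambda}$. Then $\R$ adds no $\omega_1$-sequences of ordinals, and it forces $\ATP{\SC}{\lambda}$.
\end{thm}

\begin{proof}
If $G$ is $\R$-generic, then by distributivity, every countable subset of $G$ in $\V[G]$ lies in $\V$ and has a lower bound in $G$.

Let $r\in\R$, and let $D_\alpha$ be dense and open, for $\alpha<\omega_1$. Consider the tree of decreasing sequences $\seq{r_\alpha}{\alpha<\gamma}$ below $r$, for $\gamma<\omega_1$, with $r_\alpha\in D_\alpha$. It has size at most $\lambda$, and $r$ forces it to have a cofinal branch. So it has one in $\V$. A lower bound of this branch lies in every $D_\alpha$. This proves the first assertion.

Now suppose $r$ forces that $\dot T$ is an $(\omega_1,\lambda)$-tree and that some condition in the subcomplete forcing $\dot\Q$ adds a cofinal branch to $\dot T$. It suffices to find an $r^*\le r$ forcing that $\dot T$ has a cofinal branch. We may assume that level $\alpha$ of $\dot T$ is forced to be a subset of $\{\alpha\}\times\lambda$, and that every condition forces $\dot\Q$ to be subcomplete.

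Let $U$ be the tree of all sequences $\seq{(r_\alpha,t_\alpha)}{\alpha<\gamma}$, for $\gamma<\omega_1$, such that the $r_\alpha$ decrease below $r$, $t_\alpha\in\{\alpha\}\times\lambda$, and $r_\alpha$ forces that $t_\alpha\in\dot T$ and that $t_\beta<_{\dot T}t_\alpha$ for all $\beta<\alpha$. Then $|U|\le\lambda$.

Let $G\ni r$ be generic and $T=\dot T^G$. In $\V[G]$, choose $r_t\in G$ for $t\in T$ by recursion on the height of $t$, as follows. The condition $r_t$ extends $r$ and all $r_s$ with $s<_Tt$, and it forces that $t\in\dot T$ and that $s<_{\dot T}t$ for each of these countably many $s$. The sequence $\seq{(r_s,s)}{s\le_Tt}$ is countable, so it belongs to $\V$, and hence to $U$. Consequently, any cofinal branch of $T$ in a further extension gives a cofinal branch of $U$.

Thus some condition in the subcomplete forcing $\R*\dot\Q$ adds a cofinal branch to $U$. So $U$ has a cofinal branch $\seq{(r_\alpha,t_\alpha)}{\alpha<\omega_1}$ in $\V$. Any lower bound $r^*$ of the $r_\alpha$ is as desired.
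\end{proof}

For stationary $A\sub S^{\omega_2}_\omega$, let $\R_A$ consist of the closed bounded subsets of $\omega_2$ all of whose limit points of countable cofinality are in $A$, ordered by end-extension.

\begin{cor}\label{cor:shoot}
Assume $\CH$ and $\ATP{\SC}{\lambda}$, where $\lambda=\lambda^\omega\ge\omega_2$. Then $\R_A$ adds no $\omega_1$-sequences of ordinals, preserves $\ATP{\SC}{\lambda}$, and makes $S^{\omega_2}_\omega\setminus A$ nonstationary.
\end{cor}

\begin{proof}
By Fact \ref{fact:sc}(3), $|\R_A|=\omega_2$. The forcing is countably distributive, as one sees by using countable elementary submodels $X$ with $\sup(X\cap\omega_2)\in A$. A decreasing $\omega_1$-sequence either is eventually constant, or its union has a supremum of cofinality $\omega_1$. In both cases it has a lower bound. The limit points of the generic club avoid $S^{\omega_2}_\omega\setminus A$. By Theorem \ref{thm:preservation}, it remains to check that $\R_A$ is subcomplete.

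Let $\sigma:\bN\prec N$, $\bar b$ and $\bG$ be as in Definition \ref{def:sc} for $\R_A$. The set $A$ is definable from $\R_A$, so $\P_A\in\ran\sigma$. Apply the subcompleteness of $\P_A$ to any $\sigma^{-1}(\P_A)$-generic filter over $\bN$. In an extension by $\P_A$, we obtain a $\sigma'$ that agrees with $\sigma$ on $\bar b$ and on $\sigma^{-1}(\R_A)$. By distributivity, $\sigma'\in\V$. The ordinal $\gamma=\sup\sigma'[\omega_2^\bN]$ is the value of the generic normal function at $\omega_1^\bN$, so $\gamma\in A$. Therefore $\bigcup\sigma'[\bG]\cup\{\gamma\}$ is a condition in $\R_A$ below all members of $\sigma'[\bG]$. The hull condition holds for $\delta(\P_A)$, and so it holds for $\delta(\R_A)\ge\omega_2\ge\delta(\P_A)$.
\end{proof}

\section{Subcomplete forcing above the continuum}\label{sec:above}

\subsection{At all widths}

\begin{thm}\label{thm:main}
If the existence of a supercompact cardinal is consistent, then it is consistent that $\CH$ holds, $\ATP{\SC}{\lambda}$ holds for every $\lambda$, and $\BFA{\Nm}{\omega_2}$ fails.
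\end{thm}

I will define a set of ``tame'' ordinals in $S^{\omega_2}_\omega$. The axiom $\BFA{\Nm}{\omega_2}$ produces stationarily many ordinals that are not tame, and another forcing axiom produces stationarily many that are. Shooting a club will then destroy the former axiom. As in Zapletal's example \cite{Z1}, the Namba sequence is used to select countably many subsets of $\omega_1$ from a list of length $\omega_2$. The second forcing axiom is the following one.

\begin{defn}[Sakai \cite{S}]
A \emph{$\diamondsuit$-model sequence} is a sequence $\vK=\seq{K_\xi}{\xi<\omega_1}$ of countable transitive models of $\ZFC^-$ such that $\xi\in K_\xi$, $\xi$ is countable in $K_\xi$, and for every $B\sub\omega_1$ there are stationarily many $\xi$ with $B\cap\xi\in K_\xi$.

A full model $\bN$ is \emph{$\vK$-good} if, for $\xi=\omega_1^\bN$, it belongs to $K_\xi$ and is countable there.

$\P$ is \emph{$\vK$-subcomplete} if there are a regular $\theta$ and a $z$, with $\P,z\in H_\theta$, such that the conclusion of Definition \ref{def:sc}, without clause (3), holds whenever $z\in\ran\sigma$, $\bN$ is $\vK$-good and $\bG\in K_{\omega_1^\bN}$. The forcing axiom for these forcing notions is denoted $\vK$-$\SCFA$.\footnote{In \cite{S}, forcing notions are separative preorders. Passing to the separative preorder changes neither the generic filters nor the completion. Also, fullness is witnessed there by an arbitrary transitive model of $\mathsf{ZF}^-$. Its inner model $L(\bN)$ then witnesses fullness in the present sense.}
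\end{defn}

\begin{fact}[Sakai \cite{S}]\label{fact:sakai}
Relative to a supercompact cardinal, it is consistent that $\vK$-$\SCFA$ holds for some $\diamondsuit$-model sequence $\vK$. This axiom implies $\SCFA$. Moreover, $\vK$-subcomplete forcing adds no reals.
\end{fact}

For the next four lemmas, assume that $\vK$ is a $\diamondsuit$-model sequence, so that $\CH$ holds, and that $2^{\omega_1}=\omega_2$. Write $x\sub^*y$ if $x\setminus y$ is countable. Using diagonal intersections, fix a $\sub^*$-decreasing sequence $\vec c=\seq{c_\alpha}{\alpha<\omega_2}$ of clubs in $\omega_1$ such that for every club $d$ there is an $\alpha$ with $c_\alpha\sub^*d$. By removing initial segments, arrange that $\bigcap_\alpha c_\alpha=\emptyset$. For $r:\omega\to\omega_2^\V$, possibly in a forcing extension, let
\[c(r)=\bigcap_{n<\omega}c_{r(n)}.\]

\begin{defn}
An ordinal $\eta<\omega_1$ is \emph{bad} for $B\sub\omega_1$ if it is a limit point of $B$ and there is no $\gamma<\eta$ with $B\cap[\gamma,\eta)\in K_\eta$. The set $B$ is \emph{guessed} if only countably many $\eta$ are bad for it. An ordinal $\delta\in S^{\omega_2}_\omega$ is \emph{tame} if $c(r)$ is guessed, where $r:\omega\to\delta$ is cofinal.
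\end{defn}

Tameness does not depend on $r$. Indeed, if $r$ and $r'$ are cofinal in $\delta$, then $c(r)$ and $c(r')$ differ by a countable set, because $\vec c$ is $\sub^*$-decreasing. Being guessed is invariant under such changes, because $K_\eta$ is closed under taking final segments of subsets of $\eta$.

\begin{lem}\label{lem:reflect}
Suppose that $\P$ adds no reals, $\BFA{\P}{\omega_2}$ holds, and $\dot r$ names a cofinal function from $\omega$ to $\omega_2^\V$. If $c(\dot r)$ is forced to be guessed, then stationarily many $\delta\in S^{\omega_2}_\omega$ are tame. If $c(\dot r)$ is forced not to be guessed, then stationarily many are not tame.
\end{lem}

\begin{proof}
Let $D\sub\omega_2$ be club. Apply Observation \ref{obs:names} to names for the following objects:
\begin{enumerate}[label=(\alph*)]
\item for each $n$, the value $\dot r(n)$, and an $m$ such that $D$ meets the interval $(\dot r(n),\dot r(m))$;
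\item for each $\zeta<\omega_1$, the least $n$ with $\zeta\notin c_{\dot r(n)}$, or $\omega$ if there is none;
\item for each $\eta<\omega_1$, the set $c(\dot r)\cap\eta$, which lies in $\V$;
\item in the first case, a bound for the bad points of $c(\dot r)$; in the second, a bad point above $\beta$, for each $\beta<\omega_1$.
\end{enumerate}
By (a), the interpretation gives a function $r$ that is cofinal in some $\delta\in D\cap S^{\omega_2}_\omega$. The name for $\zeta$ in (b) is interpreted as $\omega$ iff $\zeta\in c(r)$. Hence the name for $\eta$ in (c) is interpreted as $c(r)\cap\eta$. Whether $\eta$ is bad for $B$ depends only on $B\cap\eta$. So by (d), $c(r)$ is guessed in the first case and not guessed in the second.
\end{proof}

\begin{lem}\label{lem:namba}
If $\dot r$ names the Namba generic sequence, then $\Nm$ forces that $c(\dot r)$ is not guessed.
\end{lem}

\begin{proof}
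The set $c(\dot r)$ is forced to be a club that is almost contained in every ground model club. So none of its final segments is in $\V$. Hence for every $\gamma<\omega_1$, every condition has two extensions that disagree about ``$\zeta\in c(\dot r)$'' for some $\zeta\ge\gamma$.

Given $T\in\Nm$ and $\beta<\omega_1$, take $\sigma:\bN\prec N$ as in Definition \ref{def:sc} with $T,\beta,\vec c\in\ran\sigma$, and let $\xi=\omega_1^\bN$. For $\gamma<\xi$ and $y\in K_\xi$, densely many conditions of $\Nm^\bN$ decide ``$\zeta\in c(\dot r)$'' contrary to ``$\zeta\in y$'' for some $\zeta\in[\gamma,\xi)$. Choose a filter $\bG\ni\sigma^{-1}(T)$ that is generic over $\bN$ and also meets these countably many dense sets. The resulting set $c(\bar r)^{\bN[\bG]}$ is unbounded in $\xi$ and has no final segment in $K_\xi$. By subcompleteness, some condition forces that $T\in\dot G$ and that $c(\dot r)\cap\xi=c(\bar r)^{\bN[\bG]}$. It thus forces that $\xi>\beta$ is bad for $c(\dot r)$.
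\end{proof}

To produce tame ordinals, I need to move the embedding of a $\vK$-good model quite freely. The proof of the next lemma is a variant of Jensen's liftup and transfer technique \cite{J}.

\begin{lem}\label{lem:stretch}
Let $\sigma:\bN\prec N=\langle L_\tau[A],\in,A\rangle\models\ZFC^-$, where $H_{\omega_3}\sub N$, $\bN$ is $\vK$-good and $\vK\in\ran\sigma$. Let $\xi=\omega_1^\bN$, $\bkappa=\omega_2^\bN$ and $\bar b\in\bN$. Whenever $\xi<\zeta<\omega_1$ and $\beta<\omega_2$, there is a $\pi:\bN\prec N$ such that $\pi(\bar b)=\sigma(\bar b)$, $\sup\pi[\bkappa]>\beta$, and $\zeta\notin\pi(\bar d)$ for some club $\bar d\sub\xi$ in $\bN$.
\end{lem}

\begin{proof}
Let $\bar Q=L_\gamma(\bN)$ witness fullness, and let $\mathfrak A$ be the following ultrapower of $\bar Q$. Its elements are the classes $[f,\alpha]$, where $f\in\bar Q$ is a function with domain $\bkappa$ and $\alpha<\omega_2$. We put $[f,\alpha]\in[g,\alpha']$ iff $(\alpha,\alpha')\in\sigma(\{(u,v)\mid f(u)\in g(v)\})$, and similarly for equality. This makes sense because $\bN$ is regular in $\bar Q$. \L o\'s's theorem holds, so the canonical map $j:\bar Q\to\mathfrak A$ is elementary. The model $\mathfrak A$ may be ill-founded. I identify its well-founded part with a transitive set, and call the ordinals in that part \emph{standard}.

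By regularity again, the elements of $M=j(\bN)$ have the form $[f,\alpha]$ with $f\in\bN$. The map $k([f,\alpha])=\sigma(f)(\alpha)$ is an elementary embedding of $M$ into $N$, and $k\circ j\rest\bN=\sigma$. So $M$ is in the well-founded part. Since $\omega_2\sub\ran k$, the map $k$ fixes all ordinals up to $\omega_2$, as well as the subsets of $\omega_1$ and the hereditarily countable sets in $M$.

Let $\mathfrak B$ be the set of elements of the form $[f,\xi]$. It is closed under the functions definable in $\mathfrak A$, and it contains $\ran j$, $\xi$ and $K_\xi$. Since $K_\xi$ is countable in $M$, it follows that $K_\xi\sub\mathfrak B$. As $\bN$ is $\vK$-good, both $\bN$ and an enumeration $\seq{a_i}{i<\omega}$ of $\bN$ belong to $\mathfrak B$.

Let $\mathcal T$ be the tree of all finite sequences $\seq{m_i}{i<n}$ from $M$ such that $a_i\mapsto m_i$ is a partial elementary map from $\bN$ to $M$, and $m_i=j(\bar b)$ if $a_i=\bar b$. It is computed correctly in $\mathfrak A$ and belongs to $\mathfrak B$. Its infinite branches in $\V$ are the elementary embeddings of $\bN$ into $M$ that send $\bar b$ to $j(\bar b)$. Say that a node \emph{witnesses} $(\zeta,\beta)$ if there are $i,i'<n$ such that $a_i$ is club in $\xi$, $\zeta\notin m_i$, $a_{i'}<\bkappa$ and $m_{i'}>\beta$. It suffices to show that every pair in $(\xi,\omega_1)\times\omega_2$ is witnessed by a node on an infinite branch, for we can then compose that branch with $k$.

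Let $\rho$ be the rank function of $\mathcal T$ as computed in $\mathfrak A$, with value $\infty$ on the nodes that $\mathfrak A$ cannot rank. A supremum in $\mathfrak A$ of standard ordinals is standard. So if $\rho(t)$ is not a standard ordinal, then the same is true of some immediate successor of $t$. Therefore $t$ lies on an infinite branch in $\V$ iff $\rho(t)$ is not a standard ordinal. In $\mathfrak A$, let $\rho(\zeta,\beta)$ be the supremum of the ranks of the nodes witnessing $(\zeta,\beta)$. Then $\rho(\zeta,\beta)$ is standard iff no such node lies on an infinite branch.

Suppose that $\rho(\zeta,\beta)$ is standard for some pair. In $\mathfrak A$, let $(\zeta_0,\beta_0)\in(\xi,\omega_1)\times\omega_2$ be the lexicographically least pair at which $\rho$ takes its minimum. Then $\rho(\zeta_0,\beta_0)$ is standard. The pair is definable from elements of $\mathfrak B$, so
\[\zeta_0=\sigma(h)(\xi)\quad\text{and}\quad\beta_0=\sigma(h')(\xi)\]
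for some $h:\xi\to\xi$ and $h':\xi\to\bkappa$ in $\bN$. Let $\bar d$ be the club of ordinals below $\xi$ that are closed under $h$. Since $\xi<\zeta_0=\sigma(h)(\xi)$, we have $\zeta_0\notin\sigma(\bar d)$. Also, $h'$ is bounded by some $\bar\alpha<\bkappa$, so $\beta_0<\sigma(\bar\alpha)$. Hence the infinite branch $j\rest\bN$ contains a node witnessing $(\zeta_0,\beta_0)$. This is a contradiction.
\end{proof}

Say that $s\in{}^{<\omega}\omega_2$ \emph{omits} $\zeta<\omega_1$ if $\zeta\notin c_{s(n)}$ for some $n$. For $T\in\Nm$, let $c(T)$ be the set of $\zeta<\omega_1$ that no node of $T$ omits. This set is closed. Unboundedly many ordinals occur in $T$, so $c(T)$ is almost contained in every club. No club has this property, so $c(T)$ is countable.

\begin{defn}
The forcing $\F$ consists of the $T\in\Nm$ such that
\begin{enumerate}[label=(\roman*)]
\item for every $\zeta\in\omega_1\setminus c(T)$, every node of $T$ has an extension in $T$ that omits $\zeta$,
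\item $c(T)\cap\eta\in K_\eta$ for every limit point $\eta$ of $c(T)$.
\end{enumerate}
The ordering is: $S\le T$ iff $S\sub T$ and $c(T)$ is an initial segment of $c(S)$.
\end{defn}

The full tree is the weakest condition. For $s\in T\in\F$, let $T_s$ be the tree of nodes of $T$ comparable with $s$. By (i), $c(T_s)=c(T)$, so $T_s$ is a condition below $T$.

Let $G$ be generic for $\F$. Passing to such subtrees shows that the union $r$ of the stems of the conditions in $G$ is a cofinal function from $\omega$ to $\omega_2^\V$, and a branch of every $T\in G$. If $s\sub r$ and $T\in G$, then $T_s\in G$, since any $S\le T$ whose stem extends $s$ is below $T_s$. For each $\zeta$, the conditions $T$ such that either $\zeta\in c(T)$ or the stem of $T$ omits $\zeta$ are dense. It follows that
\begin{equation}\label{eq:generic}
c(r)=\bigcup_{T\in G}c(T),\ \text{and each of these sets $c(T)$ is an initial segment of $c(r)$.}
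\end{equation}
As $c(r)$ is closed, each of its limit points $\eta<\omega_1^\V$ belongs to some such $c(T)$, and so $c(r)\cap\eta\in K_\eta$ by (ii). Thus $\F$ forces that $c(\dot r)$ has no bad points.

\begin{lem}\label{lem:F}
$\F$ is $\vK$-subcomplete.
\end{lem}

\begin{proof}
Let $\theta$ be large and $z=\langle\vK,\vec c,\F\rangle$. Let $\sigma:\bN\prec N$, $\bar b$ and $\bG\in K_\xi$ be given as in the definition, where $\xi=\omega_1^\bN$ and $\sigma(\bar z)=z$. Let $\bar r$ be the generic sequence given by $\bG$, and let $e=c(\bar r)^{\bN[\bG]}\sub\xi$. Then $e\in K_\xi$, since $\bN,\bG\in K_\xi$. By the preceding remarks, applied to $\bN$ and $\bG$, we have $e\cap\eta\in K_\eta$ for every limit point $\eta<\xi$ of $e$. Hence $e\cup\{\xi\}$ has the property required in (ii).

Call $\pi:\bN\prec N$ in $\V$ \emph{admissible} if it agrees with $\sigma$ on $\bar b$ and $\bar z$, and write $r_\pi=\pi\circ\bar r$. For admissible $\pi$, the club $c_{r_\pi(n)}$ contains $\xi$, and its part below $\xi$ is $(c_{\bar r(n)})^\bN$. In particular, that part does not depend on $\pi$.

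Enumerate $\bN$ as $\seq{a_n}{n<\omega}$. I will construct antichains $L_n\sub{}^{<\omega}\omega_2$ and, for each $s\in L_n$, an admissible $\pi_s$ with $s\sub r_{\pi_s}$. Let $L_0=\{\emptyset\}$ and $\pi_\emptyset=\sigma$. Given $s\in L_n$, let $E$ be the set of admissible $\pi$ such that $s\sub r_\pi$ and $\pi$ agrees with $\pi_s$ on $a_0,\dots,a_n$.

By Lemma \ref{lem:stretch}, applied to $\pi_s$, the values of the functions $r_\pi$ with $\pi\in E$ are unbounded in $\omega_2$. Let $m$ be least such that $\{r_\pi(m)\mid\pi\in E\}$ has size $\omega_2$. Then $m\ge|s|$, and there are at most $\omega_1$ possibilities for $r_\pi\rest m$. So we can choose $\pi^i\in E$, for $i<\omega_2$, such that the sequences $r_{\pi^i}\rest m$ are all equal and the ordinals $r_{\pi^i}(m)$ are distinct.

List the interval $(\xi,\omega_1)$, with repetitions, as $\seq{\zeta_i}{i<\omega_2}$. Fix $i$. By Lemma \ref{lem:stretch}, applied to $\pi^i$, there are a $\pi\in E$ with $r_\pi\rest(m+1)=r_{\pi^i}\rest(m+1)$ and a club $\bar d\in\bN$ with $\zeta_i\notin\pi(\bar d)$. Since $\bar r$ is cofinal in $\omega_2^\bN$, there are $l<\omega$ and $\gamma<\xi$ with $(c_{\bar r(l)})^\bN\setminus\gamma\sub\bar d$. Hence $\zeta_i\notin c_{r_\pi(l)}$. Let $s^i$ be an initial segment of $r_\pi$ of length greater than $m$ and $l$, and set $\pi_{s^i}=\pi$. The $s^i$ are pairwise incomparable proper extensions of $s$, and $s^i$ omits $\zeta_i$. Let $L_{n+1}$ consist of all the $s^i$ obtained from all $s\in L_n$.

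Let $T^*$ be the downward closure of $\bigcup_nL_n$. Then $T^*\in\Nm$. No node of $T^*$ omits an element of $e\cup\{\xi\}$. Each $\zeta\in\xi\setminus e$ is omitted by all sufficiently long nodes. For each $\zeta>\xi$, every node has an extension that omits $\zeta$. Thus $c(T^*)=e\cup\{\xi\}$ and $T^*\in\F$.

Let $G\ni T^*$ be generic, with generic sequence $r$. For each $n$, the branch $r$ passes through a unique $s_n\in L_n$. Define $\sigma'(a_n)=\pi_{s_n}(a_n)$. Since $\pi_{s_p}(a_n)=\sigma'(a_n)$ for all $p\ge n$, the map $\sigma'$ is elementary and agrees with $\sigma$ on $\bar b$ and $\bar z$.

Finally, let $\bar T=a_n\in\bG$ and $S=\sigma'(\bar T)$. Each node of $T^*_{s_n}$ is an initial segment of $r_{\pi_u}$ for some $u\in\bigcup_{p\ge n}L_p$ extending $s_n$. For such $u$, we have $\pi_u(\bar T)=S$. As $\bar r$ is a branch of $\bar T$, it follows that $T^*_{s_n}\sub S$. Moreover, $c(S)=c(\bar T)^\bN$ is an initial segment of $e$, by \eqref{eq:generic}. So $T^*_{s_n}\le S$. Since $T^*_{s_n}\in G$, we get $S\in G$.
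\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Fact \ref{fact:sakai}, assume $\vK$-$\SCFA$ for a $\diamondsuit$-model sequence $\vK$. Then $\CH$ holds, and so does $\ATP{\SC}{\lambda}$ for all $\lambda$. Hence $2^{\omega_1}=\omega_2$, and we can fix $\vec c$ as above. By Lemma \ref{lem:F}, $\F$ adds no reals and $\BFA{\F}{\omega_2}$ holds. By Lemma \ref{lem:reflect}, the set $A$ of tame ordinals is stationary.

Let $W$ be a generic extension by $\R_A$. By Corollary \ref{cor:shoot}, applied to arbitrarily large $\lambda$, the model $W$ satisfies $\CH$ and $\ATP{\SC}{\lambda}$ for all $\lambda$. No $\omega_1$-sequences of ordinals were added. So $\vK$ and $\vec c$ keep their properties in $W$, and $A$ is still the set of tame ordinals. In $W$, the set $S^{\omega_2}_\omega\setminus A$ is nonstationary. By Lemmas \ref{lem:reflect} and \ref{lem:namba}, applied in $W$, the axiom $\BFA{\Nm}{\omega_2}$ fails there.
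\end{proof}

In $W$, Namba forcing is subcomplete and refutes $(*)$ at every $\lambda\ge\omega_2$. Also, $\BFA{\SC}{\lambda}$ holds in $W$ exactly for $\lambda=\omega_1$, since at $2^\omega$ Fuchs's theorem applies.

\subsection{At $\omega_2$}

If only trees of width $\omega_2$ are to be preserved, then constructibility can take the place of tameness. The use of global square below is taken from \cite[Observation 4.11]{F}.

\begin{thm}\label{thm:optimal}
The theory $\ZFC+\CH+\ATP{\SC}{\omega_2}+\neg\BFA{\SC}{\omega_2}$ is equiconsistent with the existence of a strongly unfoldable cardinal.
\end{thm}

\begin{proof}
The lower bound is \cite[Lemma 5.6]{F}. Conversely, let $\kappa$ be strongly unfoldable in $L$. By \cite[Fact 4.9]{F}, there is a $\kappa$-c.c.\ subcomplete extension $L[G]$ in which $\kappa=\omega_2$ and $\BFA{\SC}{\omega_2}$ holds. It satisfies $\CH$, and $A=(S^\kappa_\omega)^L$ is stationary in it. Let $W$ be an extension of $L[G]$ by $\R_A$, and let $C$ be the generic club. By Corollary \ref{cor:shoot}, $W$ satisfies $\CH+\ATP{\SC}{\omega_2}$. Work in $W$, and suppose that $\BFA{\SC}{\omega_2}$ holds.

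Let $\vec D$ be the global square sequence of $L$. It is $\Sigma_1$-definable, and it assigns to each limit ordinal $\alpha$ that is singular in $L$ a club $D_\alpha\sub\alpha$ of order type less than $\alpha$, with $D_\beta=D_\alpha\cap\beta$ for all limit points $\beta<\alpha$ of $D_\alpha$. Let $\theta$ be a regular cardinal greater than the size of the forcing that leads from $L$ to $W^\Nm$, and greater than $\kappa$. In $L$, choose a stationary $B\sub S^\theta_\omega$ on which $\otp(D_\alpha)$ is constant. It remains stationary in $W^\Nm$. The forcing $\Nm*\dot\P_B$ is subcomplete, and it forces the following $\Sigma_1$ statement about $\delta=\kappa$ and $\omega_1$:
\begin{quote}
$\cf(\delta)=\omega$, and there are an $\eta>\delta$ and a club $E\sub\eta$ of order type $\omega_1$ such that $\delta$ is regular in $L_\eta$, and $\otp(D_\alpha)$ is defined and constant for $\alpha\in E$.
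\end{quote}
Equip $\langle\kappa,\in\rangle$ with predicates for $C$, for each countable ordinal, and for a system of surjections from $\omega_1$ onto the nonzero ordinals below $\kappa$. The elementary substructures of this structure are limit points of $C$, or $\kappa$ itself. By the $\Sigma_1$-reflection form of the bounded forcing axiom \cite[Fact 2.7]{F}, the displayed statement holds in $W$ of one of them, say $\delta$. As $\cf(\delta)=\omega$, we have $\delta<\kappa$, and so $\delta\in A$.

Let $\eta$ and $E$ be witnesses. If $\eta$ were singular in $L$, then $E$ would contain two limit points of $D_\eta$, and coherence would give them clubs of different order types. So $\eta$ is regular in $L$, and therefore so is $\delta$. But $\delta$ is uncountable and belongs to $A$, a contradiction.
\end{proof}

By \cite[Lemma 4.5]{F}, the bounded forcing axiom at $(\omega_1,\omega_2)$ for forcing notions that are subcomplete above $\omega_2$ holds in this model. So the model also answers \cite[Question 5.13]{F} negatively. The method of Sakai \& Switzer \cite{SS} gives such a separation from a supercompact cardinal.

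\section{The role of cardinal arithmetic}\label{sec:arithmetic}

Below the continuum, the two principles are already known to differ \cite[Section 5]{F}. I now show that above the continuum, the hypothesis $\lambda^\omega=\lambda$ cannot be omitted from Fuchs's theorem, even if $\P$ adds no countable sequences at all.

\subsection{At countable cofinality}

\begin{thm}
Assume $\mathsf{GCH}$, and let $\cf(\lambda)=\omega$. In a countably closed extension that preserves cofinalities, there is a countably distributive $\P$ such that the strong form of $\ATP{\P}{\lambda}$ holds and $\BFA{\P}{\lambda}$ fails.
\end{thm}

\begin{proof}
Let $\omega_2=\lambda_0<\lambda_1<\cdots$ be regular cardinals cofinal in $\lambda$. Partition $S^{\omega_2}_{\omega_1}$ into stationary sets $E_n$, for $n\ge1$. For $n\ge1$, let $\R_n$ consist of the pairs $(\gamma,s)$, where $\gamma<\lambda_n$ and $s\sub\omega_2\times(\gamma+1)$, such that:
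\begin{enumerate}
\item[$(\dagger)$] if $\delta\in E_n$, $\eta\le\gamma$, and $u:\omega_1\to\delta$ and $v:\omega_1\to\eta$ are normal and cofinal, then $\{i\mid(u(i),v(i))\in s\}$ is nonstationary.
\end{enumerate}
The ordering is end-extension. I call $\gamma$ the \emph{height} of the condition, and $s\cap(\omega_2\times\{\eta\})$ its \emph{column} at $\eta$. Note that $(\dagger)$ needs to be checked for only one pair $u,v$ for each $\delta$ and $\eta$.

The forcing $\R_n$ is countably closed and has size $\lambda_n$. It is strategically closed for games of length less than $\lambda_n$: the second player increases the height and leaves the top column empty at each of her moves. Let $\R$ be the full support product of the $\R_n$, and let $G$ be $\R$-generic. By Easton's argument, every $\lambda_n$-sequence of ordinals in $\V[G]$ lies in the extension by $\R_{\le n}=\prod_{1\le m\le n}\R_m$. Since also $|\R|=\lambda^+$, cofinalities are preserved. Let $S_n\sub\omega_2\times\lambda_n$ be the set added by $\R_n$.

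In $\V[G]$, let $\P$ consist of the sequences $\seq{f_i}{i\le\alpha}$ in $\prod_{n<\omega}\lambda_n$, for $\alpha<\omega_1$, such that each map $i\mapsto f_i(n)$ is normal, and $(f_i(0),f_i(n))\in S_n$ for all $n\ge1$ and all limit $i\le\alpha$. The ordering is end-extension.

Call $(r,\check p)\in\R*\dot\P$ \emph{flat} if $p=\seq{f_i}{i\le\alpha}\in\V$ and the height of $r(n)$ is $f_\alpha(n)$ for all $n\ge1$. Flat conditions are dense, and $f_\alpha(0)$ can be made arbitrarily large below $\omega_2$. To see this, decide $p$, raise the heights, and append one more function to $p$. A strictly decreasing $\omega$-sequence of flat conditions has a \emph{canonical} flat lower bound: append the pointwise supremum $f$, and let the top column in coordinate $n$ be $\{(f(0),f(n))\}$. So $\R*\dot\P$ has a countably closed dense subset. Hence $\P$, which is separative, is countably distributive, and its generic sequence has length $\omega_1$.

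Suppose that $\BFA{\P}{\lambda}$ holds in $\V[G]$. For $n\ge1$ and $\alpha<\omega_1$, the sequence $\seq{(f_i(0),f_i(n))}{i\le\alpha}$ has at most $\lambda_n^\omega=\lambda_n$ possible values. Interpreting the names for these sequences, we get normal functions $u:\omega_1\to\omega_2$ and $v_n:\omega_1\to\lambda_n$ with $(u(i),v_n(i))\in S_n$ for all $n\ge1$ and all limit $i$. But the supremum of $u$ lies in some $E_n$, and this contradicts $(\dagger)$.

For tree preservation, suppose that $r$ forces $\dot T$ to be an Aronszajn tree of height $\omega_1$ on a subset of $\lambda$, and that $(r,p)$ forces $\dot b$ to be a cofinal branch of it. By extending $(r,p)$, we may assume that it is flat, and that for some $n\ge1$ it forces $\dot b\cap\lambda_n$ to be uncountable. We may also assume that $r$ forces the tree order on $\dot T\cap\lambda_n$ to equal a given $\R_{\le n}$-name $\dot U$.

By $\CH$, there is a countably closed $M\prec H_\theta$ of size $\omega_1$ that contains these objects and has $\delta=M\cap\omega_2\in E_{n+1}$. Build a strictly decreasing sequence $\seq{(r_i,p_i)}{i<\omega_1}$ of flat conditions in $M$ below $(r,p)$, using canonical bounds at limits. Let $g_i$ be the last function in $p_i$. Arrange that the ordinals $g_i(0)$ are cofinal in $\delta$, and that $(r_{i+1},p_{i+1})$ decides the $i$-th element of $\dot b\cap\lambda_n$ in the tree order to be some $t_i$. For $j<i$, the statement that $t_j$ precedes $t_i$ in $\dot U$ concerns only the extension by $\R_{\le n}$. So it is forced by the first $n$ coordinates of $r_{i+1}$.

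For $1\le m\le n$, take the union of the conditions $r_i(m)$ and add an empty top column. I claim that the result satisfies $(\dagger)$. Only the top $\eta=\sup_ig_i(m)$ needs checking, and we may use $v(i)=g_i(m)$. For limit $i$, the column at $v(i)$ is $\{(g_i(0),v(i))\}$. If $u$ is normal and cofinal in some $\delta'\in E_m$, then $\delta'\ne\delta$, so $u(i)\ne g_i(0)$ for all large $i$. This proves the claim.

Together with the coordinates of $r$ above $n$, these conditions form an extension of $r$. It forces that $\{t_i\mid i<\omega_1\}$ is an uncountable chain in $\dot T$, a contradiction.
\end{proof}

\subsection{At a regular cardinal}

A regular $\lambda>2^\omega$ with $\lambda^\omega>\lambda$ requires a failure of the singular cardinal hypothesis, so large cardinals are unavoidable here. The last step of the proof is a version of Silver's branch counting argument.

\begin{thm}
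If the existence of two supercompact cardinals is consistent, then it is consistent with $\CH$ that there are a regular $\lambda>\omega_1$ and a countably distributive $\P$ such that $\ATP{\P}{\lambda}$ holds and $\BFA{\P}{\lambda}$ fails.
\end{thm}

\begin{proof}
Use the smaller supercompact cardinal to force $\SCFA+\CH$. Let $\mu$ be the larger one, which remains supercompact. Perform Laver's preparation \cite{Lv}, starting above $\omega_2$, and then add $\mu^{++}$ Cohen subsets of $\mu$. This forcing is $\omega_2$-closed. By Theorem \ref{thm:preservation}, we obtain a model $\V$ of $\CH$ in which $\ATP{\SC}{\nu}$ holds for all $\nu$, $\mu$ is measurable, and $2^\mu>\mu^+$.

Let $\lambda=\mu^+$ and $A=(S^\lambda_\mu)^\V$, and let $W$ be a Prikry extension of $\V$ at $\mu$. In $W$, we have $\mu^\omega>\lambda$, and $A$ is a stationary subset of $S^\lambda_\omega$. It is well known that $A$ does not reflect in $W$. Indeed, if $\eta<\lambda$ has uncountable cofinality in $W$, then $\V$ has a club in $\eta$ of order type less than $\mu$, and its limit points avoid $A$. Work in $W$, and let $\P=\P_A$, with generic function $\dot f$.

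Fix a cofinal $\omega$-sequence in each element of $A$. Consider the names $\dot f(i)$ and, for limit $i$ and $k<\omega$, a name for some $j<i$ such that $\dot f(j)$ exceeds the $k$-th term of the sequence fixed for $\dot f(i)$. An interpretation of these names would give a normal function from $\omega_1$ into $A$. So $\BFA{\P}{\lambda}$ fails.

Now let $\dot b$ name a cofinal branch of an $(\omega_1,\lambda)$-tree $T$. For $q\in\P$, let $T_q$ be the subtree of nodes that some extension of $q$ forces into $\dot b$. Suppose first that $|T_q|<\mu$ for some $q$. Prikry forcing adds no bounded subsets of $\mu$, so $T_q$ is isomorphic to a tree in $\V$. Prikry forcing followed by $\P_A$ is subcomplete, and some condition in it adds a cofinal branch to this tree. So the tree has a cofinal branch in $\V$, and $T$ has one in $W$.

It remains to rule out that $|T_q|\ge\mu$ for all $q$. In that case, for each $q$ and each $\nu<\mu$, some level of $T_q$ has at least $\nu$ nodes. Choose $M\prec H_\theta$ containing $\P$, $T$ and $\dot b$, with $\mu\sub M$ and $M\cap\lambda=\gamma\in A$. Fix increasing sequences of ordinals $\gamma_k$ cofinal in $\gamma$ and of cardinals $\nu_k$ cofinal in $\mu$. By recursion on $k$, choose conditions $q_s\in M$, for $s\in\prod_{j<k}\nu_j$, as follows. The conditions $q_{s^\frown\alpha}$, for $\alpha<\nu_k$, properly extend $q_s$, have last value above $\gamma_k$, and force distinct nodes of a single level into $\dot b$.

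For $x\in\prod_k\nu_k$, the conditions $q_{x\rest k}$ have a lower bound, obtained by appending $\gamma$ to their union. Extend it to force some node $t_x$ into $\dot b$, on a level above the countably many levels used along $x$. Distinct $x$ give distinct nodes $t_x$. So $|T|\ge\mu^\omega>\lambda$, a contradiction.
\end{proof}

The separations in Section \ref{sec:above} rely on Namba forcing, and hence on $\CH$. I do not know what happens when the continuum is larger.

\begin{question}
Suppose that $2^\omega=\omega_2$ and that $\ATP{\SC}{\lambda}$ holds for all $\lambda$. Does $\BFA{\SC}{\omega_3}$ follow?
\end{question}

Theorem \ref{thm:optimal} determines the strength of the separation for the whole class $\SC$. For a single forcing notion, less might be needed.

\begin{question}
Can one obtain, without large cardinals, a model of $\CH$ with a forcing notion $\P$ that adds no reals and satisfies $\ATP{\P}{\omega_2}$ but not $\BFA{\P}{\omega_2}$?
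\end{question}

\end{document}
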